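\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[The critical charge of the Pauli--Villars vacuum]
{The critical charge for the global stability of the Pauli--Villars Dirac vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the effective action of a static electromagnetic field in the
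Pauli--Villars regulated Dirac vacuum. The zero field is known to be a local
saddle point of this action, and Lewin conjectured that it is the unique global
one. We show that there is a critical charge $0<e_c<\infty$ such that the
conjecture is true for $e<e_c$ and false for $e>e_c$. The critical charge stays
away from zero when the two auxiliary masses tend to infinity in a fixed ratio.
The result follows from three properties of the vacuum energy in fields of
arbitrary strength. In an electric field it is at most a constant times the field
energy. It is positive for certain potentials built from zero modes of the
massless Dirac operator. In a magnetic field it is never negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In quantum electrodynamics the vacuum is a polarizable medium, and its response
to a classical field is read from the spectrum of the Dirac operator. Filling the
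negative energy states gives an energy $\F(V,A)$ which depends nonlinearly and
nonlocally on the electric potential $V$ and the magnetic potential $A$. This
energy diverges at high momenta, and the method of Pauli and Villars \cite{PV}
makes it finite while preserving gauge invariance. In the absence of sources,
static fields are then governed by the action
\begin{equation}\label{action}
\Lag_e(V,A)=\frac1{8\pi}\int_{\R^3}\big(|\nabla V|^2-|\curl A|^2\big)-\F(eV,eA),
\end{equation}
where $e>0$ is the bare charge. As for Maxwell's action, stability of the vacuum
means that the zero field is a minimum in $V$ and a maximum in $A$.

\smallskip

For purely electric fields and a sharp momentum cut-off, stability is well
understood \cite{CIL,BBHS,HLS}. Such a cut-off is not gauge invariant, and
Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} therefore gave a rigorous
construction of the action \eqref{action}. They proved that the zero field is its
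unique saddle point in a small ball. Lewin \cite[Section 4]{Lewin} conjectured
that the ball can be replaced by the whole energy space. Later work has dealt with
slowly varying magnetic fields, for which the limiting energy density is
non-negative \cite{GLS}, and with positive temperature \cite{Mor,BM}. As far as we
know, both the electric and the magnetic half of the conjecture have remained open.
One obstacle is that an auxiliary field enters $\F$ with a negative coefficient,
which destroys the convexity used with a sharp cut-off. Another is that the
estimates of \cite{GHLS} grow like the sixth power of the field.

\smallskip

Our main result is that the answer depends on the charge. The magnetic half of the
conjecture holds for every $e$. The electric half holds below a critical charge
$e_c\in(0,\infty)$ and fails above it.

\smallskip

In Section \ref{PrelSec} we recall the definition of $\F$, and in Section
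\ref{MainSec} we state the results. In Section \ref{CompSec} we bring the Dirac
operators of different masses to a common form, so that the vacuum for one mass
can serve as a trial state for another. This gives an upper and a lower bound for
$\F(V,0)$. In Section \ref{UpperSec}, which is the main part of the paper, we
estimate the upper bound by the field energy and conclude that $e_c>0$. In Section
\ref{ZeroSec} we evaluate the lower bound on potentials with a zero mode and
conclude that $e_c<\infty$. Magnetic fields are treated in Section \ref{MagSec},
by means of the cyclic symmetry of Duhamel's expansion of the heat trace. Section
\ref{ConclSec} contains our conclusions, and two standard heat kernel estimates
are proved in Appendix \ref{App}.

\section{Preliminaries}\label{PrelSec}

Let $p=-i\nabla$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\qquad
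\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The free Dirac operator on $L^2(\R^3,\C^4)$ is $D_m=\alpha\cdot p+m\beta$, and
$|D_m|=E_m=\sqrt{p^2+m^2}$. We call an operator even or odd according as it
commutes or anticommutes with $\Gamma$. Thus $\alpha_l$ is even and $\beta$ is odd.
The product of an even and an odd Hilbert--Schmidt operator has trace zero.

\smallskip

Fix masses $0<m_0<m_1<m_2$. The Pauli--Villars coefficients are determined by
\begin{equation}\label{PVcond}
c_0=1,\qquad \sum_{j=0}^2c_j=\sum_{j=0}^2c_jm_j^2=0 .
\end{equation}
One has $c_1<0<c_2$. For any function $f$, the sum $\sum_jc_jf(m_j^2)$ is
$(m_1^2-m_0^2)(m_2^2-m_0^2)$ times the second divided difference of $f$ at the
points $m_j^2$. In particular
\begin{equation}\label{w}
w(p):=-\sum_{j=0}^2c_jE_{m_j}(p)
=\frac{(m_1^2-m_0^2)(m_2^2-m_0^2)}
{(E_{m_0}+E_{m_1})(E_{m_0}+E_{m_2})(E_{m_1}+E_{m_2})}>0 .
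\end{equation}

The energy space consists of the real pairs $(V,A)\in L^6(\R^3,\R\times\R^3)$ with
$\operatorname{div}A=0$ and $\nabla V,\curl A\in L^2$. Smooth compactly supported
pairs are dense in it. We use the following result of \cite[Theorem 2.1]{GHLS},
see also \cite[Theorem 1]{GLS}. If $(V,A)$ is integrable and lies in the energy
space, then the partial trace in
\begin{equation}\label{defF}
\F(V,A)=\frac12\Tr\Big(\tr_{\C^4}\sum_{j=0}^2c_j
\big(|D_{m_j}|-|D_{m_j}-\alpha\cdot A+V|\big)\Big)
\end{equation}
is a trace class operator, and $\F$ has a unique continuous extension to the
energy space. Indicating the masses $\mathbf m=(m_0,m_1,m_2)$ by a subscript, and
putting $V^\lambda(x)=\lambda V(\lambda x)$, we have by dilation
\begin{equation}\label{scaling}
\F_{\lambda\mathbf m}(V^\lambda,0)=\lambda\,\F_{\mathbf m}(V,0),\qquad
\|\nabla V^\lambda\|_2^2=\lambda\,\|\nabla V\|_2^2 .
\end{equation}

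We write $\br x=(1+|x|^2)^{1/2}$, and we denote by $\|\cdot\|_s$ the Lebesgue norms
and by $\Sch_s$ the Schatten classes. We shall need the Kato--Seiler--Simon
inequality \cite[Theorem 4.1]{Simon},
\begin{equation}\label{KSS}
\|f(p)W(x)\|_{\Sch_s}\le C\|f\|_s\|W\|_s,\qquad s\ge2,
\end{equation}
and the following inequality for selfadjoint operators $X,Y$ and Lipschitz
functions $h$ \cite{BS}:
\begin{equation}\label{Lip}
\|h(X)-h(Y)\|_{\Sch_2}\le\|h'\|_\infty\|X-Y\|_{\Sch_2}.
\end{equation}

\section{The vacuum energy and the critical charge}\label{MainSec}

We first state the three properties of $\F$. None of them involves a condition on
the size of the field.

\begin{theorem}\label{EnergyThm}
Let $\delta\in(0,1)$ be such that $m_0\le(1-\delta)m_1$ and
$(1+\delta)m_1\le m_2\le m_1/\delta$.
\begin{enumerate}
\item[(i)] There is a constant $C_\delta$, depending only on $\delta$, such that
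$\F(V,0)\le C_\delta\|\nabla V\|_2^2$ for all $V$ in the energy space.
\item[(ii)] There is a $V\in C_c^\infty(\R^3)$ with $\F(V,0)>0$.
\item[(iii)] One has $\F(0,A)\ge0$ for all $A$ in the energy space.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{UpperSec}, \ref{ZeroSec} and
\ref{MagSec}, respectively. Any choice of masses satisfies the hypothesis for some
$\delta$. By (i) and (ii) we can define $e_c\in(0,\infty)$ by
\begin{equation}\label{ec}
\frac1{8\pi e_c^2}=\sup_{V\ne0}\frac{\F(V,0)}{\|\nabla V\|_2^2}.
\end{equation}
A pair $(V_*,A_*)$ is a global saddle point if
$\Lag_e(V_*,A)\le\Lag_e(V_*,A_*)\le\Lag_e(V,A_*)$ for all $(V,A)$ in the energy
space. Lewin's conjecture says that $(0,0)$ is the unique such pair.

\begin{theorem}\label{MainThm}
If $0<e<e_c$, then $(0,0)$ is the unique global saddle point of $\Lag_e$. If
$e>e_c$, then $(0,0)$ is not a global saddle point. Moreover
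$e_c\ge(8\pi C_\delta)^{-1/2}$. In particular, $e_c$ stays away from zero as
$m_1\to\infty$ with $m_0$ and $m_2/m_1$ fixed.
\end{theorem}

\begin{proof}
By \eqref{ec} and Theorem \ref{EnergyThm}(iii),
\[
\Lag_e(V,0)\ge\frac{1-e^2/e_c^2}{8\pi}\,\|\nabla V\|_2^2,\qquad
\Lag_e(0,A)\le-\frac1{8\pi}\|\curl A\|_2^2 .
\]
Hence $(0,0)$ is a global saddle point when $e<e_c$. Any global saddle point
satisfies $\Lag_e(V_*,0)\le\Lag_e(0,A_*)$, which then forces $V_*=0$ and $A_*=0$.
If $e>e_c$, then \eqref{ec} provides a $V$ with $\Lag_e(V,0)<0=\Lag_e(0,0)$. The
bound on $e_c$ is Theorem \ref{EnergyThm}(i).
\end{proof}

\section{Comparison of Dirac seas with different masses}\label{CompSec}

In this section $V\in C_c^\infty(\R^3)$ is real. We say that $m>0$ is regular for
$V$ if $D_m+V$ is invertible. Since $VD_m^{-1}$ is compact, a given $m$ is regular
for $tV$ for all $t$ outside a discrete set. By the analytic Fredholm theorem, the
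masses that are not regular for a given $V$ form a discrete subset of $(0,\infty)$.

\subsection{A common form for all masses}
We use the Cini--Touschek variant \cite{CT} of the Foldy--Wouthuysen
transformation. Let $J=\alpha\cdot p/|p|$ and $a=\beta J$, so that $a^*=-a$,
$a^2=-1$ and $aJ=-Ja=\beta$. Put
\[
\theta_m=\arctan\frac m{|p|},\qquad
U_m=e^{a\theta_m/2}=\cos\frac{\theta_m}2+a\sin\frac{\theta_m}2 .
\]
Then $U_m$ is unitary and $U_mJU_m^*=D_m/E_m$. Therefore
\[
H_m:=U_m^*(D_m+V)U_m=E_mJ+V_m,\qquad V_m:=U_m^*VU_m .
\]
The free spectral projections $P_\pm=(1\pm J)/2$ are now independent of $m$. We
write $B^{+-}=P_+BP_-$, and similarly for the other blocks of an operator $B$. The
operator
\[
Q_m=\one(H_m<0)-P_-
\]
satisfies, as in \cite{BBHS}, the identity
\begin{equation}\label{Qsquare}
Q_m^2=Q_m^{++}-Q_m^{--}.
\end{equation}

We denote by $B(p,q)$ the kernel of $B$ in momentum space. The kernel of $V$ is
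$v(p-q)$ with $v$ a Schwartz function. Let $\K^r$ be the set of operators whose
kernel is continuous for $p,q\neq0$ and satisfies
$|B(p,q)|\le C_n\br p^r\br{p-q}^{-n}$ for every $n$. Then
$\K^r\K^s\subset\K^{r+s}$ and $\K^{-2}\subset\Sch_2$. We put
\[
\tau_\Lambda(B)=\int_{|p|\le\Lambda}\tr B(p,p)\,dp .
\]
This vanishes on the commutator of a Fourier multiplier with an element of $\K^r$.
For $B\in\K^r$ and $B'\in\K^s$, only the region $|p|\le\Lambda<|q|$ contributes to
$\tau_\Lambda([B,B'])$, so that
\begin{equation}\label{cyc}
\tau_\Lambda([B,B'])=O(\Lambda^{r+s+2}),\qquad\Lambda\to\infty.
\end{equation}

\begin{lemma}\label{QLemma}
We have $V_m-V\in\K^{-2}$, and $Q_m\in\K^{-2}$ if $m$ is regular.
\end{lemma}

\begin{proof}
At infinity $\nabla U_m=O(|p|^{-2})$ and $\nabla J=O(|p|^{-1})$. Hence
$V_m-V\in\K^{-2}$ and $V_m^{+-}\in\K^{-1}$. With $G_0=(D_m+i\omega)^{-1}$ and
$G=(D_m+V+i\omega)^{-1}$ we have
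\[
U_mQ_mU_m^*=\frac1{2\pi}\int_\R G_0(V-VGV)G_0\,d\omega .
\]
Since $V\in L^2$, the kernel of $VGV$ is continuous and bounded uniformly in
$\omega$. The same holds for its iterated commutators with $p$, which are sums of
bounded operators with $V$ or one of its derivatives at both ends. As
$\int|G_0(p)||G_0(q)|\,d\omega\le\pi(E_m(p)E_m(q))^{-1/2}$, we obtain
$Q_m\in\K^{-1}$. By \eqref{Qsquare} the diagonal blocks of $Q_m$ lie in $\K^{-2}$.
So do the other two, because $[H_m,P_-+Q_m]=0$ gives
\[
E_mQ_m^{+-}+Q_m^{+-}E_m=-V_m^{+-}-[V_m,Q_m]^{+-}\in\K^{-1}. \qedhere
\]
\end{proof}

\subsection{Upper and lower bounds}
For a selfadjoint $Q\in\Sch_2$, set
\[
\mathcal E_{m,m'}(Q)=\Tr\big((E_m-E_{m'})Q^2\big)+\Tr\big((V_m-V_{m'})Q\big).
\]

\begin{proposition}\label{CompProp}
If $m_0,m_1,m_2$ are regular for $V$, then
\[
\sum_{j=0,2}c_j\,\mathcal E_{m_j,m_1}(Q_{m_j})\le\F(V,0)\le
\sum_{j=0,2}c_j\,\mathcal E_{m_j,m_1}(Q_{m_1}).
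\]
\end{proposition}

\begin{proof}
Let $m,m'$ be regular. The sign of $H_m$ is $s_m=J-2Q_m$, and
$T_m:=|H_m|-E_m=V_mJ-2H_mQ_m$ lies in $\K^0$. With $d=s_m-s_{m'}\in\K^{-2}$, direct
expansion gives
\begin{align*}
T_m-T_{m'}&=H_md+(V_m-V_{m'})J-2(H_m-H_{m'})Q_{m'},\\
2H_md&=d\,|H_m|\,d+\big[s_{m'},|H_m|d\big].
\end{align*}
The operator $d|H_m|d$ is non-negative. Since $|H_m|d\in\K^{-1}$, the value of
$\tau_\Lambda$ on the commutator tends to zero by \eqref{cyc}. The kernel of
$V_m-V_{m'}$ vanishes on the diagonal, and
$\tr J(p)Q_{m'}(p,p)=\tr Q_{m'}^2(p,p)$ by \eqref{Qsquare}. Therefore
\begin{equation}\label{onepair}
\tau_\Lambda(T_m-T_{m'})\ge-2\,\mathcal E_{m,m'}(Q_{m'})+o(1).
\end{equation}
Conjugation by $U_m$ does not change $\tau_\Lambda$. Hence \eqref{defF} and
$c_1=-c_0-c_2$ give
\[
\F(V,0)=-\frac12\lim_{\Lambda\to\infty}\sum_{j=0,2}c_j\,\tau_\Lambda(T_{m_j}-T_{m_1}).
\]
As $c_0,c_2>0$, the upper bound follows from \eqref{onepair} with
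$(m,m')=(m_j,m_1)$, and the lower bound from \eqref{onepair} with
$(m,m')=(m_1,m_j)$.
\end{proof}

\section{The upper bound for electric fields}\label{UpperSec}

We now prove Theorem \ref{EnergyThm}(i). By \eqref{scaling} we may take $m_1=1$.
By the continuity of $\F$ we may assume that $V\in C_c^\infty$ and that the three
masses are regular. All constants in this section depend only on $\delta$. We write
\[
D=D_1,\quad Q=Q_1,\quad K=\sum_{j=0}^2c_jV_{m_j},\quad
N=\|\nabla V\|_2,\quad \N=\Tr\big(\br p^{-3}Q^2\big).
\]
Proposition \ref{CompProp} and \eqref{w} give
\[
\F(V,0)\le-\Tr(wQ^2)+\Tr(KQ)\le-c\,\N+\Tr(KQ)
\]
with $c>0$. It is therefore enough to show that
\begin{equation}\label{goal}
|\Tr(KQ)|\le CN\big(N+\sqrt\N\big).
\end{equation}

\subsection{The region where the potential is large}
For $y\in\R^3$, let $\bar V=\bar V(y)$ be the mean of $V$ over the unit ball
$B(y,1)$, and put
\[
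\rho(x)=\rho_y(x)=\br{x-y}^{-4},\qquad
g=g(y)=\big\|\br{\,\cdot-y}^{-2}\,\nabla V\big\|_2 .
\]
Note that $\int g^2\,dy=CN^2$. For $r\ge1$ and $s\in\{2,4\}$, the
Sobolev--Poincar\'e inequality gives
$\|V-\bar V\|_{L^s(B(y,r))}\le Cr^{3/2}\|\nabla V\|_{L^2(B(y,r))}\le Cr^{7/2}g$.
Summing over dyadic $r$, we get
\begin{equation}\label{Poincare}
\|\rho(V-\bar V)\|_2+\|\rho(V-\bar V)\|_4\le Cg .
\end{equation}
Where $V$ is large and nearly constant, the sea contains particles or holes of low
momentum. The next lemma expresses this fact.

\begin{lemma}\label{OmegaLemma}
There is an absolute constant $R_0\ge2$ such that, for $R\ge R_0$, the set
$\Omega=\{y:\ g(y)\le1,\ |\bar V(y)|>R/2\}$ has measure at most $C\N$.
\end{lemma}

\begin{proof}
Let $\widetilde Q=U_1QU_1^*=\one(D+V<0)-\one(D<0)$. Fix unit vectors $u_\pm$ in the
range of $\one(\pm D>0)$ whose Fourier transforms are smooth and supported in the
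unit ball. Let $u_\pm^y$ be their translates by $y$. For $y\in\Omega$,
\eqref{Poincare} gives $\|(D+V-\bar V)u_\pm^y\|\le C_0$ with an absolute constant
$C_0\ge1$. Take $R_0=4C_0$.

If $\bar V<-R/2$, the spectral theorem gives
$\|\one(D+V\ge0)u_+^y\|\le2C_0/R\le\frac12$, and hence
$\|\widetilde Qu_+^y\|\ge\frac12$. If $\bar V>R/2$, then in the same way
$\|\widetilde Qu_-^y\|\ge\frac12$. The operators
$\int|u_\pm^y\rangle\langle u_\pm^y|\,dy$ are bounded Fourier multipliers supported
in the unit ball. Thus
$|\Omega|\le4\sum_\pm\int\|\widetilde Qu_\pm^y\|^2dy\le C\N$.
\end{proof}

From now on $R=\max(R_0,2m_2)$.

\subsection{Reduction to the states near zero energy}
Let $C_m=\cos(\theta_m/2)$ and $Z_m=a\sin(\theta_m/2)$. The odd part of $V_m$ is
\[
V_m^{\rm o}=C_mVZ_m-Z_mVC_m .
\]
At high momentum it is of first order in $m$, so that the conditions
\eqref{PVcond} do not cancel it. Choose a smooth function $0\le\phi(p)\le1$ which
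vanishes for $|p|\le R$ and equals $1$ for $|p|\ge2R$, and set
\[
S=\sum_{j=0}^2c_j\,\phi\,V_{m_j}^{\rm o}\,\phi .
\]

\begin{lemma}\label{SplitLemma}
We have $\|V_{m_j}^{\rm o}\|_{\Sch_2}\le CN$ and
$|\Tr((K-S)Q)|\le CN\sqrt\N$.
\end{lemma}

\begin{proof}
Write $k=p-q$ and $n=\min(|p|,|q|)$. The kernel of $V_m$ is $v(k)M_m$, where
\[
M_m=e^{-a(p)\theta_m(p)/2}\,e^{a(q)\theta_m(q)/2}.
\]
The even and odd parts of $M_m$ are $(M_m\pm M_{-m})/2$. The points $p$ and $q$ can
be joined by a path of length at most $C|k|$ outside the open ball of radius $n$.
For real $|m|\le m_2$ we have $|\nabla U_m(p)|\le C/(|p|\br p)$, and so
\begin{equation}\label{Mbound}
|M_m-1|\le\frac{C|k|}{n\br n}.
\end{equation}
Since $(|p|\br p)^{-1}\in L^2(\R^3)$ and $\int|kv(k)|^2dk=CN^2$, the first claim
follows.

The kernel of $K-S$ is $v(k)\ell(p,q)$, and we claim that
$|\ell|\le C|k|/(n\br n^4)$. For $n\le2R$ this follows from \eqref{Mbound} and
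$\sum c_j=0$. For $n\ge2R\geq 4m_2$ we have $\ell=\sum_jc_j\Phi(m_j)$, where
$\Phi(m)=(M_m+M_{-m})/2-1$. On the complex disc $|m|\le n/2$ the function $\Phi$ is
holomorphic and even in $m$, and the path argument bounds it by $C|k|/n$. Its Taylor
terms of order less than four are cancelled by \eqref{PVcond}. Cauchy's estimate
then gives $|\ell|\le C|k|/n^5$, as claimed. Finally,
\[
|\Tr((K-S)Q)|^2\le C\iint|v\ell|^2\br n^3\,dp\,dq\,
\iint\br n^{-3}|Q(p,q)|^2\,dp\,dq\le CN^2\N. \qedhere
\]
\end{proof}

To estimate $\Tr(SQ)$, write $\one_{(-\infty,0)}=h+r$. Here $h$ is the continuous
function that equals $1$ on $(-\infty,-\frac12]$, vanishes on $[\frac12,\infty)$ and
is affine in between. Then $|r|\le1$ and $r$ is supported in $[-\frac12,\frac12]$,
so that $r(H_1)$ has finite rank. The operator $H^{\rm e}=H_1-V_1^{\rm o}$ is even,
and \eqref{Lip} gives $\|h(H_1)-h(H^{\rm e})\|_{\Sch_2}\le CN$. In the decomposition
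\[
Q=r(H_1)+\big(h(H_1)-h(H^{\rm e})\big)+\big(h(H^{\rm e})-P_-\big),
\]
the last term is thus an even Hilbert--Schmidt operator. As $S$ is odd, we obtain
\begin{equation}\label{reduce}
|\Tr(SQ)|\le CN^2+|\Tr(S\,r(H_1))| .
\end{equation}

For a triple $b=(b_1,b_2,b_3)$ of matrix valued functions, let $\Op(b)$ be the
operator with kernel $v(p-q)\sum_l(p-q)_l\,b_l(p-q,q)$.

\begin{lemma}\label{SymbolLemma}
We have $U_1SU_1^*=\Op(b)+\Op(b)^*$, where $b(k,q)$ is smooth, vanishes for
$|q|\le R$, and is $O(\br q^{-2})$ together with each of its derivatives.
\end{lemma}

\begin{proof}
On $|p|\ge R$, the functions $U_1$ and $C_{m_j}$ are symbols of order $0$, and
$Z_{m_j}$ is a symbol of order $-1$, uniformly in the masses. Hence the kernel of
$U_1SU_1^*$ is $v(p-q)s(p,q)$, where $s(q,q)=0$ and, for all multi-indices $I,I'$,
\[
|\partial_p^I\partial_q^{I'}s|\le
C_{I,I'}\big(\br p^{-1}+\br q^{-1}\big)\br p^{-|I|}\br q^{-|I'|}.
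\]
Let $t(p,q)=\br p^2/(\br p^2+\br q^2)$. Since $t(p,q)+t(q,p)=1$ and $S=S^*$, it
suffices to write $u(k,q)=(ts)(q+k,q)$ as $\sum_lk_lb_l$. All derivatives of $t$ are
$O(t)$, and $t\le\min(1,\br p/\br q)$. So $u$ and its derivatives are
$O(\br q^{-1})$. For $|k|\le\br q/2$, the derivatives of $u$ of positive order are
$O(\br q^{-2})$. Choose a smooth function $\chi$ equal to $1$ on $B(0,\frac14)$ and
supported in $B(0,\frac12)$. Then
\[
b_l=\chi\Big(\frac k{\br q}\Big)\int_0^1(\partial_{k_l}u)(zk,q)\,dz
+\Big(1-\chi\Big(\frac k{\br q}\Big)\Big)\frac{k_l}{|k|^2}\,u(k,q)
\]
has the required properties.
\end{proof}

Let $\Pi=\one(|D+V|\le\frac12)$. Since $\int\rho_y(x)^3dy$ does not depend on $x$,
Lemma \ref{SymbolLemma} gives
\begin{equation}\label{localize}
|\Tr(S\,r(H_1))|\le C\int_{\R^3}\|\rho_y^3\Op(b)\Pi\|_{\Sch_1}\,dy .
\end{equation}

\subsection{Local trace norm estimates}
We now fix $y$. Near $y$, the states in the range of $\Pi$ have momentum about
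$|\bar V|$, and their density grows like $\bar V^2$. The following two lemmas show
that the decay of $b$ compensates this growth.

\begin{lemma}\label{OpLemma}
Suppose that $b'(k,q)$ and its derivatives of order at most $12$ are bounded by a
positive function $\mu(q)$. Then, for matrix valued functions $f$ and $W$,
\[
\|\rho^3\Op(b')\rho^{-2}f(p)W(x)\|_{\Sch_{4/3}}\le Cg\,\|\mu f\|_{4/3}\|W\|_4 .
\]
\end{lemma}

\begin{proof}
The Kohn--Nirenberg symbol of $\Op(b')$ is
\[
\sum_l\big[b'_l(-i\nabla,q)(-i\partial_lV)\big](x).
\]
As $\rho^{-1}$ is a polynomial of degree four, Leibniz's rule shows that the operator
$\rho\,b'_l(-i\nabla,q)\rho^{-1}$ has norm at most $C\mu(q)$ on $L^2$. Since
$\|\rho\nabla V\|_2\le g$, the formula for the Hilbert--Schmidt norm in terms of the
symbol gives $\|\rho\Op(b')f_1(p)\|_{\Sch_2}\le Cg\|\mu f_1\|_2$ for any $f_1$. The
same holds for $\partial_q^Ib'$ with $|I|\le8$. By Leibniz's rule again,
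$\rho^3\Op(b')\rho^{-2}$ is a sum of bounded functions of $x$ times the operators
$\rho\Op(\partial_q^Ib')$, $|I|\le8$. Hence
\[
\|\rho^3\Op(b')\rho^{-2}f_1(p)\|_{\Sch_2}\le Cg\|\mu f_1\|_2 .
\]
Write $f=f_1f_2$ with $f_2=(\mu|f|)^{1/3}$, bound $f_2(p)W$ in $\Sch_4$ by
\eqref{KSS}, and apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{LocalLemma}
We have $\|\rho^3\Op(b)\Pi\|_{\Sch_1}\le Cg(1+g)$. If $g\le1$ and
$|\bar V|\le R/2$, then $\|\rho^3\Op(b)\Pi\|_{\Sch_1}\le Cg^2$.
\end{lemma}

\begin{proof}
Put $\lambda=1+g$, $M=\lambda+|\bar V|$ and $G=(D+\bar V+i\lambda)^{-1}$. The Fourier
multiplier $G$ satisfies $|G(p)|\le C\big(\lambda+\big||p|-|\bar V|\big|\big)^{-1}$.
Integrating separately over $|p|\le M/2$ and $|p|\ge M/2$, we find
\begin{equation}\label{Gnorms}
\|G\|_4\le CM^{1/2}\lambda^{-3/4},\qquad
\|\br p^{-2}G\|_{4/3}\le CM^{-1/2}\lambda^{-1/4}.
\end{equation}
Let $Y=(D+V)\Pi$, so that $\|Y\|\le\frac12$. For $n=1,2$ we have
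\[
\rho^n\Pi=G\rho\,(\rho^{n-1}\Pi)\,Y+GW_n\,(\rho^{n-1}\Pi),
\]
where $W_n=i\lambda\rho-in\,\alpha\cdot\nabla\rho-\rho(V-\bar V)$. By
\eqref{Poincare}, $\|W_n\|_4\le C\lambda$. The case $n=1$ and \eqref{KSS} give
\begin{equation}\label{rhoPi}
\|\rho\Pi\|_{\Sch_4}\le C\lambda\|G\|_4\le CM^{1/2}\lambda^{1/4}.
\end{equation}
The case $n=2$, Lemma \ref{OpLemma} and \eqref{Gnorms} then give the first claim:
\[
\|\rho^3\Op(b)\Pi\|_{\Sch_1}\le
Cg\lambda\,\|\br p^{-2}G\|_{4/3}\,\|\rho\Pi\|_{\Sch_4}\le Cg\lambda .
\]

Now let $g\le1$ and $|\bar V|\le R/2$. For $|q|\ge R$, and hence on the support of
$b$, the matrix $G_0(q)=(\alpha\cdot q+\beta+\bar V)^{-1}$ exists and satisfies
$|G_0(q)|\le2/|q|\le1$. Iterating the identity
$(D+\bar V)\Pi=\Pi Y-(V-\bar V)\Pi$, we get
\[
\Op(b)\Pi=-\sum_{n\ge1}\Op(bG_0^n)(V-\bar V)\,\Pi\,Y^{n-1}.
\]
The symbol $bG_0^n$ and its derivatives of order at most $12$ are bounded by
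$Cn^{12}\br q^{-3}$, and $\br q^{-3}\in L^{4/3}$. We apply Lemma \ref{OpLemma} with
$f=1$ and $W=\rho(V-\bar V)$. By \eqref{Poincare} and \eqref{rhoPi},
\[
\|\rho^3\Op(b)\Pi\|_{\Sch_1}\le
C\sum_{n\ge1}n^{12}2^{-n}g^2\,\|\rho\Pi\|_{\Sch_4}\le Cg^2. \qedhere
\]
\end{proof}

By Lemma \ref{LocalLemma}, the integrand in \eqref{localize} is at most $Cg$ on
$\Omega$ and at most $Cg^2$ elsewhere. Lemma \ref{OmegaLemma} therefore gives
\[
|\Tr(S\,r(H_1))|\le CN|\Omega|^{1/2}+CN^2\le CN\big(N+\sqrt\N\big).
\]
Together with \eqref{reduce} and Lemma \ref{SplitLemma}, this proves \eqref{goal},
and hence Theorem \ref{EnergyThm}(i).

\section{Zero modes and potentials of positive vacuum energy}\label{ZeroSec}

We turn to Theorem \ref{EnergyThm}(ii). A small mass $m$ moves a zero eigenvalue of
the massless operator $H_*=\alpha\cdot p+V$ by an amount of order $m$. The conditions
\eqref{PVcond} do not cancel a term linear in the mass, and we show that this term
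is positive and dominates.

\subsection{A potential with a zero mode}
As Loss and Yau \cite{LY} did for magnetic fields, we choose the spinor first and
deduce the potential. Let $\vartheta$ be a smooth odd function on $\R$ with
$\vartheta(r)=\pi/2$ for $r\ge1$. With $r=|x|$, put
\[
V=-\vartheta'-\frac{\sin2\vartheta}r,\qquad
(f_1,f_2)=(\cos\vartheta,\sin\vartheta)\,
\exp\Big(-\int_0^r\frac{2\sin^2\vartheta(s)}s\,ds\Big).
\]
Then $V\in C_c^\infty(\R^3)$, $f_1'=Vf_2$ and $f_2'+2f_2/r=-Vf_1$. These equations say
that, for a unit vector $\xi\in\C^2$, the smooth spinor
\[
\psi_0=\big(f_1\xi,\ if_2\,r^{-1}(\sigma\cdot x)\xi\big)
\]
satisfies $H_*\psi_0=0$. It lies in $H^1$, since $f_1=0$ and $f_2=\text{const}/r^2$
for $r\ge1$. Integrating $(f_1^2+f_2^2)'=-4f_2^2/r$ against $r^3dr$ gives
$3\int(f_1^2+f_2^2)r^2dr=4\int f_2^2r^2dr$, that is,
\begin{equation}\label{betazero}
\br{\psi_0,\beta\psi_0}=-\tfrac12\|\psi_0\|^2 .
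\end{equation}

We keep this $V$ for the rest of the section. Let $\Pi_0$ be the projection onto
$\ker H_*$. It has finite rank, because $\Pi_0=-(\alpha\cdot p)^{-1}V\Pi_0$ and
$|p|^{-1}V\in\Sch_2+\Sch_4$ by \eqref{KSS}. Let $B=\Pi_0\beta\Pi_0$, and let $-\kappa$
be the sum of its negative eigenvalues. By \eqref{betazero}, $\kappa>0$.

\subsection{The limit of small masses}

\begin{lemma}\label{ColumnLemma}
For regular $m$ we have $\tr Q_m^2(q,q)\le C|q|^{-2}\br q^{-2}$, with $C$ independent
of $m$.
\end{lemma}

\begin{proof}
Let $H=D_m+V$, $\gamma=\one(H<0)$ and $P=\one(D_m>0)$. Then
$U_mQ_mU_m^*=\gamma P-(1-\gamma)(1-P)$. We have to bound the $L^2$ norm of the column
at momentum $q$ of the kernel of this operator. From
$H\gamma P-\gamma PE_m=\gamma VP$ we get
\[
\gamma P=-\int_0^\infty e^{sH}\gamma VPe^{-sE_m}\,ds .
\]
The column of $\gamma P$ at $q$ is therefore the Fourier transform of
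$-(E_m(q)-H)^{-1}\gamma u_q$, where $u_q(x)=(2\pi)^{-3/2}V(x)e^{iq\cdot x}P(q)$. Both
$u_q$ and
\[
(H-E_m(q))u_q=(2\pi)^{-3/2}(V^2-i\alpha\cdot\nabla V)e^{iq\cdot x}P(q)
\]
are bounded in $L^2$, uniformly in $m$ and $q$. Since $E_m(q)-H\ge|q|$ on the range of
$\gamma$, the column has norm at most $C\min(|q|^{-1},|q|^{-2})$. The term
$(1-\gamma)(1-P)$ is treated in the same way.
\end{proof}

Let $X(p)=a(p)/(2|p|)$, and let $\dot V$ be the odd operator with kernel
$v(p-q)(X(q)-X(p))$. With $n=\min(|p|,|q|)$ we have
\[
|U_m(p)^*U_m(q)-1|\le Cm\min\big(1/n,\ |p-q|/n^2\big).
\]
Also $U_m=1+mX+o(m)$ pointwise. By dominated convergence,
\begin{equation}\label{Vdot}
m^{-1}(V_m-V)\to\dot V\quad\text{in }\Sch_2,\qquad m\to0 .
\end{equation}

\begin{lemma}\label{LimitLemma}
As $m\to0$ through regular values, $\Tr(\dot VQ_m)\to-\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{ColumnLemma}, $Q_m$ is bounded in $\Sch_2$. It suffices to show that
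every weak limit point $Q_*$ satisfies $\Tr(\dot VQ_*)=-\kappa$. Since $U_m\to1$
strongly, $P_-+Q_*$ is the weak operator limit of $\gamma_m=\one(H_*+m\beta<0)$ along
the corresponding sequence. For $\psi\perp\ker H_*$ we have
$\gamma_m\psi\to\one(H_*<0)\psi$. Hence
\[
Q_*=\big(\one(H_*<0)-P_-\big)+\gamma_*,\qquad\gamma_*=\Pi_0\gamma_*\Pi_0 .
\]
The first term is an even Hilbert--Schmidt operator, so that
$\Tr(\dot VQ_*)=\Tr(\dot V\gamma_*)$.

A zero mode $\psi$ satisfies $\widehat{V\psi}=-|p|J\hat\psi$. In particular
$\hat\psi=O(|p|^{-1})$ and $X\hat\psi\in L^1+L^2$. For two zero modes we may therefore
integrate the two terms in the kernel of $\dot V$ separately, and we find
\[
\br{\psi',\dot V\psi}=\int\br{\hat\psi',|p|(XJ-JX)\hat\psi}\,dp=\br{\psi',\beta\psi}.
\]
Thus $\Tr(\dot VQ_*)=\Tr(B\gamma_*)$.

Let $\psi\in\ker H_*$ with $B\psi=\nu\psi$, $\nu\ne0$. Then $(\beta-\nu)\psi$ is
orthogonal to $\ker H_*$. So for any $\eta>0$ there is a $\varphi\in H^1$ with
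$\|(\beta-\nu)\psi+H_*\varphi\|\le\eta$, and
\[
\|(H_*+m\beta-m\nu)(\psi+m\varphi)\|\le m\eta+O(m^2).
\]
If $\nu<0$, the spectral theorem gives
$\limsup\|(1-\gamma_m)\psi\|\le\eta/|\nu|$, and hence $\gamma_*\psi=\psi$. If $\nu>0$,
it gives $\gamma_*\psi=0$. Therefore $\Tr(B\gamma_*)=-\kappa$.
\end{proof}

We now apply the lower bound of Proposition \ref{CompProp} to the masses $\vep m_j$,
where $\vep\to0$ through values for which all three are regular. The coefficients
$c_j$ do not depend on $\vep$. By Lemma \ref{ColumnLemma},
\[
\big|\Tr\big((E_{\vep m_j}-E_{\vep m_1})Q_{\vep m_j}^2\big)\big|
\le C\int_{\R^3}\frac{\min(\vep,\vep^2/|q|)}{|q|^2\br q^2}\,dq=o(\vep).
\]
Together with \eqref{Vdot} and Lemma \ref{LimitLemma}, this gives
\[
\liminf_{\vep\to0}\vep^{-1}\F_{\vep\mathbf m}(V,0)\ge
-\kappa\sum_{j=0,2}c_j(m_j-m_1)=\kappa\,w(0)>0 .
\]
By \eqref{scaling}, $\vep^{-1}\F_{\vep\mathbf m}(V,0)=\F_{\mathbf m}(V^{1/\vep},0)$.
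This proves Theorem \ref{EnergyThm}(ii).

\section{Cyclic symmetry and the energy of magnetic fields}\label{MagSec}

It remains to prove Theorem \ref{EnergyThm}(iii), and by continuity we may take
$A\in C_c^\infty$. Let $P_A=\sigma\cdot(p-A)$ on $L^2(\R^3,\C^2)$. The operator
$(D_m-\alpha\cdot A)^2$ is the direct sum of two copies of $P_A^2+m^2$. Writing the
square root in terms of exponentials, as in \cite{GLS}, we obtain
\begin{equation}\label{propertime}
\F(0,A)=\frac1{2\sqrt\pi}\int_0^\infty\Big(\sum_{j=0}^2c_je^{-sm_j^2}\Big)
\Tr\big(e^{-sP_A^2}-e^{-sP_0^2}\big)\frac{ds}{s^{3/2}} .
\end{equation}
The sum over $j$ is $O(s^2)$ at $s=0$ and decays exponentially, so that Lemma
\ref{TraceLemma} justifies exchanging the trace and the integral. The sum is positive,
being a positive multiple of a second divided difference of a strictly convex
function. The theorem thus follows from the next statement.

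\begin{proposition}\label{ParaProp}
For $A\in C_c^\infty(\R^3,\R^3)$ and $s>0$ we have
$\Tr(e^{-sP_A^2}-e^{-sP_0^2})\ge0$.
\end{proposition}

A paramagnetic inequality of this type was conjectured by Hogreve, Schrader and Seiler
\cite{HSS}. Avron and Simon \cite{AS} showed that it fails in the presence of a scalar
potential, and a version for lattice determinants is due to Brydges, Fr\"ohlich and
Seiler \cite{BFS}. We follow Vafa and Witten \cite{VW} in using a topological invariant
to control a Dirac spectrum uniformly in the gauge field. The invariant is a component
of Quillen's odd Chern form \cite{Quillen}, written with the brackets of \cite{JLO} and
estimated by H\"older's inequality as in \cite{GS}.

\begin{proof}
By dilation we may take $s=1$. For large $L$, let $A_L$ be the $L\Z^3$-periodic field
that equals $A$ on the cube $\mathcal C_L=[-L/2,L/2]^3$. On the torus $\R^3/L\Z^3$
consider the family
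\[
P=\sigma\cdot(p+k-uA_L),\qquad z=(z_0,\dots,z_3)=(u,k)\in[0,1]\times\R^3 .
\]
Its derivatives $X_\mu=\partial P/\partial z_\mu$ are $X_0=-\sigma\cdot A_L$ and
$X_l=\sigma_l$. Define
\[
\br{Y_1,\dots,Y_n}=\int_{s_i\ge0,\ \sum s_i=1}
\Tr\big(Y_1e^{-s_1P^2}\cdots Y_ne^{-s_nP^2}\big)\,ds_1\cdots ds_{n-1}.
\]
This bracket is invariant under cyclic permutations. It also converges when one entry
contains a factor $P$, because $\|Pe^{-tP^2}\|\le t^{-1/2}$. Consider the three-form
\[
\omega=\sum\br{X_\lambda,X_\mu,X_\nu}\,dz_\lambda\wedge dz_\mu\wedge dz_\nu .
\]
By Duhamel's formula, and since a cycle of length three is an even permutation,
\[
d\omega=-3\sum\br{PX_\iota+X_\iota P,X_\lambda,X_\mu,X_\nu}\,
dz_\iota\wedge dz_\lambda\wedge dz_\mu\wedge dz_\nu .
\]
Moving $P$ around the trace gives
$\br{PX_\iota,X_\lambda,X_\mu,X_\nu}=\br{X_\nu P,X_\iota,X_\lambda,X_\mu}$. A cycle of
length four is odd, so the two halves of the sum cancel and $d\omega=0$.

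The coefficients of $\omega$ are $(2\pi/L)\Z^3$-periodic in $k$, as one sees by
conjugating with characters of the torus. By Stokes' theorem, the integral of $\omega$
over a period cell in $k$ does not depend on $u$. The integrand is the alternating sum
of the six brackets obtained by permuting $\br{\sigma_1,\sigma_2,\sigma_3}$. For $u=0$
the operator $P^2$ is scalar and $\sigma_1\sigma_2\sigma_3=i$, so the integrand equals
$3i\Tr e^{-P^2}$. For $u=1$, H\"older's inequality bounds each bracket by
$\frac12\Tr e^{-P^2}$, and hence the integrand by $3\Tr e^{-P^2}$. Therefore
\[
\int\Tr e^{-P(1,k)^2}dk\ge\int\Tr e^{-P(0,k)^2}dk .
\]

Let $h_{A}(x)$ denote the matrix trace of the kernel of $e^{-P_{A}^2}$ on $\R^3$ at
$(x,x)$. By the Floquet--Bloch decomposition, the last inequality says that
$\int_{\mathcal C_L}(h_{A_L}-h_0)\ge0$. For large $L$, the fields $A_L$ and $A$ agree
within distance $L/4$ of $\mathcal C_L$. Lemma \ref{LocLemma} gives
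$\int_{\mathcal C_L}|h_{A_L}-h_A|\to0$, and so
\[
\Tr\big(e^{-P_A^2}-e^{-P_0^2}\big)=\lim_{L\to\infty}\int_{\mathcal C_L}(h_A-h_0)\ge0. \qedhere
\]
\end{proof}

\section{Conclusions}\label{ConclSec}

The free Pauli--Villars vacuum is globally stable below a critical charge and is not
globally stable above it. Magnetic fields never cause an instability. The electric
instability that we have exhibited comes from the auxiliary field with negative
coefficient, and it is produced by potentials concentrated at distances much shorter
than $1/m_2$. It is thus an effect of the regularization, and it does not conflict with
the stability for all charges that holds with a sharp cut-off.

\smallskip

We have not computed the constant $C_\delta$, so our results do not compare $e_c$ with
a given numerical value of the charge. At $e=e_c$ the proof of Theorem \ref{MainThm}
shows that the zero field is still a global saddle point, but we do not know whether it
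is the only one. The construction of saddle points in the presence of strong external
sources is a separate problem, which we have not addressed.

\appendix

\section{Two heat kernel estimates}\label{App}

If a potential $A'$ is bounded together with all its derivatives, then elliptic
regularity shows that $(1-\Delta)^n(1+P_{A'}^2)^{-n}$ is bounded for every $n$. Its
norm depends only on the bounds for $A'$ and its derivatives.

\begin{lemma}\label{TraceLemma}
For $A\in C_c^\infty$ we have
$\|e^{-sP_A^2}-e^{-sP_0^2}\|_{\Sch_1}\le C_A(s^{-1}+s)$.
\end{lemma}

\begin{proof}
For $s\le1$, a dilation replaces $s$ by $1$ and $A$ by $A'(x)=\sqrt s\,A(\sqrt s\,x)$.
The derivatives of $A'$ are bounded uniformly in $s$. Duhamel's formula gives
\[
e^{-P_{A'}^2}-e^{-P_0^2}=\int_0^1e^{-(1-t)P_{A'}^2}
\big(P_{A'}\,\sigma\cdot A'+\sigma\cdot A'\,P_0\big)e^{-tP_0^2}\,dt .
\]
Split $A'$ into its restrictions to unit cubes $\mathcal C$. The operator
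$\one_{\mathcal C}(1-\Delta)^{-2}$ is trace class. We attach $\one_{\mathcal C}$ to the
semigroup whose time is at least $\frac12$ and estimate this factor in trace norm. The
other factor has operator norm at most $\min(t,1-t)^{-1/2}$. Each cube thus contributes
at most $C\|A'\|_\infty\le C\sqrt s$, and $O(s^{-3/2})$ cubes meet the support of $A'$.
For $s\ge1$, write $s=ns_0$ with $n$ an integer and $s_0\in[\frac12,1]$, and use a
telescoping sum.
\end{proof}

\begin{lemma}\label{LocLemma}
Let $A',A''$ be bounded together with all their derivatives, and suppose that they agree
on $B(x,r)$, $r\ge2$. Then $|h_{A'}(x)-h_{A''}(x)|\le Ce^{-r}$, where $C$ depends only on
these bounds.
\end{lemma}

\begin{proof}
We use the finite propagation argument of \cite{CGT}. By cutting off the Fourier
transform, write $e^{-\lambda^2}=f_1(\lambda)+f_2(\lambda)$, where $\hat f_1$ is smooth
and supported in $(-r,r)$, and $(1+\lambda^2)^2|f_2(\lambda)|\le Ce^{-r}$. The groups
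$e^{itP_{A'}}$ and $e^{itP_{A''}}$ propagate with speed one, so the kernels of
$f_1(P_{A'})$ and $f_1(P_{A''})$ agree at $(x,x)$. The kernels of $f_2(P_{A'})$ and
$f_2(P_{A''})$ are bounded by $Ce^{-r}$, by elliptic regularity and the embedding
$H^2\subset L^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J. Avron, B. Simon, \emph{A counterexample to the paramagnetic conjecture},
Phys. Lett. A 75 (1979), 41--42.

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop, \emph{On the stability
of the relativistic electron-positron field}, Comm. Math. Phys. 201 (1999), 445--460.

\bibitem{BS} M. Sh. Birman, M. Solomyak, \emph{Double operator integrals in a Hilbert
space}, Integral Equations Operator Theory 47 (2003), 131--168.

\bibitem{BM} W. Borrelli, U. Morellini, \emph{The Pauli--Villars-regularised Dirac field
coupled to electromagnetic fields at thermal equilibrium}, arXiv:2601.16743.

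\bibitem{BFS} D. Brydges, J. Fr\"ohlich, E. Seiler, \emph{On the construction of quantized
gauge fields. I}, Ann. Physics 121 (1979), 227--284.

\bibitem{CIL} P. Chaix, D. Iracane, P.-L. Lions, \emph{From quantum electrodynamics to
mean-field theory. II}, J. Phys. B 22 (1989), 3815--3828.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete Riemannian
manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CT} M. Cini, B. Touschek, \emph{The relativistic limit of the theory of spin 1/2
particles}, Nuovo Cimento 7 (1958), 422--423.

\bibitem{GS} E. Getzler, A. Szenes, \emph{On the Chern character of a theta-summable
Fredholm module}, J. Funct. Anal. 84 (1989), 343--357.

\bibitem{GHLS} P. Gravejat, C. Hainzl, M. Lewin, \'E. S\'er\'e, \emph{Construction of the
Pauli--Villars-regulated Dirac vacuum in electromagnetic fields}, Arch. Ration. Mech.
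Anal. 208 (2013), 603--665; arXiv:1204.2893.

\bibitem{GLS} P. Gravejat, M. Lewin, \'E. S\'er\'e, \emph{Derivation of the magnetic
Euler--Heisenberg energy}, J. Math. Pures Appl. 117 (2018), 59--93; arXiv:1602.04047.

\bibitem{HLS} C. Hainzl, M. Lewin, \'E. S\'er\'e, \emph{Self-consistent solution for the
polarized vacuum in a no-photon QED model}, J. Phys. A 38 (2005), 4483--4499.

\bibitem{HSS} H. Hogreve, R. Schrader, R. Seiler, \emph{A conjecture on the spinor
functional determinant}, Nuclear Phys. B 142 (1978), 525--534.

\bibitem{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum $K$-theory. I. The
Chern character}, Comm. Math. Phys. 118 (1988), 1--14.

\bibitem{Lewin} M. Lewin, \emph{A nonlinear variational problem in relativistic quantum
mechanics}, Proceedings of the 6th European Congress of Mathematics (Krak\'ow, 2012);
arXiv:1209.2786.

\bibitem{LY} M. Loss, H.-T. Yau, \emph{Stability of Coulomb systems with magnetic fields.
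III}, Comm. Math. Phys. 104 (1986), 283--290.

\bibitem{Mor} U. Morellini, \emph{The Pauli--Villars regularised free energy of Dirac's
vacuum in purely magnetic fields}, arXiv:2404.12733.

\bibitem{PV} W. Pauli, F. Villars, \emph{On the invariant regularization in relativistic
quantum theory}, Rev. Modern Phys. 21 (1949), 434--444.

\bibitem{Quillen} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24
(1985), 89--95.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, second edition,
American Mathematical Society, 2005.

\bibitem{VW} C. Vafa, E. Witten, \emph{Eigenvalue inequalities for fermions in gauge
theories}, Comm. Math. Phys. 95 (1984), 257--276.

\end{thebibliography}

\end{document}
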